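\documentclass[12pt,letterpaper]{amsart}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{amsrefs}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wp}{\mathcal{W}^{\mathrm{pol}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathcal{C}^\infty_{\alpha,k}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Quantizable functions via Taylor expansion]{Quantizable functions on K\"ahler manifolds\\ via Taylor expansion}
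\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Leung and Li proved that the level $k$ quantizable functions on a prequantized K\"ahler manifold are the holomorphic differential operators on the $k$-th power of the prequantum line bundle. We give a short proof by writing their Fedosov connection in closed form. After an explicit change of fiber variables and of frame, the flatness equation becomes the equation that characterizes Taylor series of holomorphic functions. The argument also covers every admissible Karabegov form and every non-zero complex level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A K\"ahler manifold $(X,\omega)$ with a prequantum line bundle $L$ can be quantized in two ways. Geometric quantization produces states, the holomorphic sections of $L^{\otimes k}$. Deformation quantization produces observables, which are power series in a formal variable $\hbar$. Toeplitz operators relate the two, but only asymptotically as $\hbar=1/k\to0$ \cite{BMS}.

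Chan, Leung and Li \cite{CLL} found observables which act exactly at a fixed $k$. They set $\hbar=1/k$ in the Fedosov connection $D_\alpha$ of \cite{CLL-Kap}, which depends on a closed $(1,1)$-form $\alpha$. The flat sections of the Weyl bundle which are polynomial in the anti-holomorphic fiber variables then form a sheaf $\Q$, the \emph{quantizable functions of level $k$}. In this paper we give a new proof of their main result \cite{CLL}*{Theorem 1.3}.

\begin{thm}[= Theorem \ref{thm:main}]\label{thm:intro-main}
Let $L$ be a prequantum line bundle on a K\"ahler manifold $X$, and let $\alpha=-\hbar\Ric$ be the Berezin--Toeplitz choice. For every positive integer $k$, the Bargmann--Fock action induces a natural isomorphism
\[
\varphi:\Q\longrightarrow\D(L^{\otimes k})
\]
onto the sheaf of holomorphic differential operators on $L^{\otimes k}$. It is an isomorphism of filtered algebras and of sheaves of twisted differential operators (TDOs).
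\end{thm}

The idea is already visible on an open subset of $\C^n$. A formal series in $w$ with coefficients smooth in $z$ is killed by $G=d-dz^i\,\partial/\partial w^i$ exactly when it is the Taylor series $f(z+w)$ of a holomorphic function. So a differential operator in $w$ commutes with $G$ exactly when it has the form $\sum f_\mu(z+w)\partial_w^\mu$, and these operators form a copy of the algebra of holomorphic differential operators. We show that Theorem \ref{thm:intro-main} is this observation written in other variables. The link is the following formula for the term $I_\alpha$ of the Fedosov connection, which is constructed in \cite{CLL-Kap} by an infinite recursion. Here $y^i,\bar y^j$ are the fiber variables, $\star$ is the Wick product, and $\widehat f$ is the Taylor series of $f$ in the holomorphic directions, with increment $w$.

\begin{thm}[= Theorem \ref{thm:closed}]
Let $\rho$ be a local K\"ahler potential, and relate $y$ to $w$ by $\omega_{i\bar j}y^i=\widehat{\rho_{\bar j}}-\rho_{\bar j}$. For $\alpha=-\hbar\Ric$ we have
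\[
I_\alpha=\bigl(\widehat{\rho_{\bar j\bar l}}-\rho_{\bar j\bar l}-\rho_{i\bar j\bar l}\,y^i\bigr)\star\bar y^j\;d\bar z^l .
\]
\end{thm}

The identification of flat sections of the Bargmann--Fock sheaf with holomorphic sections of $L^{\otimes k}$ \cite{CLL}*{Theorem 1.2} follows at once; see Theorem \ref{thm:states}. In Section \ref{sec:TDO} we treat arbitrary $\alpha$ and $k$ in the same way.

Let us compare this with the earlier proofs. The one in \cite{CLL} constructs a flat Bargmann--Fock section using trace identities for all higher derivatives of the curvature. It then builds first order quantizable functions by Fedosov's iteration, computes their action to get surjectivity, and proves injectivity by induction on the order. Yau \cite{Yau}*{Theorem 1.2} extended the theorem to vector bundles. His approach rests on Kapranov's flat connection \cite{Kapranov}, its identification with the Grothendieck connection on jets, and quasi-isomorphisms between the associated complexes. Wang and Yau \cite{WY}*{Theorem 1.2} treat all non-singular polarizations, by means of a transverse Poincar\'e--Birkhoff--Witt theorem and a filtered quasi-isomorphism. We do not aim at their generality. Our proof uses no Fedosov iteration, homotopy operator or induction on the order, and it needs neither Kapranov's theorem nor a Poincar\'e--Birkhoff--Witt theorem. Even the flatness of the connections is a consequence and not an input. The tools are the Leibniz rule and the formal inverse function theorem.

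Several ideas are borrowed. The operator $G$ is the Grothendieck connection in a chart, and its relation to the Bargmann--Fock connection is known from \cites{Kapranov,Yau}; see \cite{EW} for an earlier link between Fedosov's construction and exponential maps. Our substitution is the formal passage to the normal coordinates of Bochner and Calabi \cites{Bochner,Calabi}, and the use of derivatives of a potential as canonical variables follows Karabegov \cite{Karabegov}. The $\alpha$-independent part of $I_\alpha$ was related to the expansion of the potential in \cite{CLL-BF}, and the frame $\epsilon$ below is the flat section of \cite{CLL}*{Appendix A}. What we contribute is the direct verification of the closed formula, Ricci term included, and the proof of Theorem \ref{thm:intro-main} that results from it.

\subsection*{Conventions}
\begin{itemize}
\item Repeated indices are summed, and $\mu,\nu,\lambda$ are multi-indices. Subscripts on $\rho$ denote partial derivatives.
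\item $TX$ is the holomorphic tangent bundle. The Levi-Civita connection and the connections it induces are written $\nabla$. The form $\Ric$ is the trace of $\nabla^2$ on $TX$.
\item We write $\omega=\omega_{i\bar j}dz^i\wedge d\bar z^j$ with $(\omega_{i\bar j})$ positive Hermitian, so that $\sqrt{-1}\,\omega$ is real. We put $\omega^{\bar ji}\omega_{i\bar l}=\delta^j_l$ and $\omega^{i\bar j}=-\omega^{\bar ji}$.
\item A prequantum line bundle is a Hermitian holomorphic line bundle whose Chern connection has curvature $\omega$.
\end{itemize}

\section{Quantizable functions and the Bargmann--Fock sheaf}\label{sec:def}

This section recalls the objects of \cites{CLL-Kap,CLL} which appear in Theorem \ref{thm:intro-main}.

\subsection{The Wick product and its fiberwise action}

Let
\[
\W_X=\widehat{\Sym}\,T^*X,\qquad \Wp=\W_X\otimes\Sym\overline{T^*X}.
\]
Write $y^i,\bar y^j$ for $dz^i,d\bar z^j$ regarded as sections of these bundles. A local section of $\W_X$ is a formal series in $y$ with smooth coefficients. A local section of $\Wp$ is a polynomial in $\bar y$ over $\W_X$, and we filter $\Wp$ by the degree in $\bar y$. It is convenient to replace the $y^i$ by
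\[
\eta_j:=\omega_{i\bar j}y^i,\qquad\text{so that}\qquad
\frac{\partial}{\partial\eta_j}=-\omega^{i\bar j}\frac{\partial}{\partial y^i}.
\]
The covector $\eta_j$ corresponds to $\partial/\partial\bar z^j$ under the parallel tensor $\omega$, so $\nabla^{1,0}\eta_j=0$. Since $\nabla^{0,1}=\dbar$ on $T^*X$, and $\nabla^{1,0}=\partial$ on $\overline{T^*X}$, we get
\begin{equation}\label{eq:nabla-eta}
\nabla\eta_j=\dbar\eta_j=y^i\,\dbar\omega_{i\bar j},\qquad \nabla^{1,0}\bar y^j=0 .
\end{equation}

Fix $k\in\C\setminus\{0\}$ and put $\hbar=1/k$. The \emph{Wick product} on $\Wp$ and the \emph{Bargmann--Fock action} of $\Wp$ on $\W_X$ are
\[
a\star b=\sum_\mu\frac{(-\hbar)^{|\mu|}}{\mu!}\,\partial_\eta^\mu a\;\partial_{\bar y}^\mu b,
\qquad
(f\bar y^\nu)\circledast u=(\hbar\partial_\eta)^\nu(fu)\quad(f,u\in\W_X).
\]
Both are contractions with a parallel tensor, so $\nabla$ obeys the Leibniz rule for both.

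A \emph{fiberwise operator of order $\le N$} is an operator on $\W_X$ which is locally of the form $\sum_{|\mu|\le N}u_\mu\partial_\eta^\mu$ with $u_\mu\in\W_X$. The $u_\mu$ are unique, as one sees by applying the operator to monomials of increasing degree. By the chain rule, any other formal fiber coordinates may be used here in place of $\eta$.

\begin{lem}\label{lem:fiber}
The map $a\mapsto a\circledast$ is an isomorphism of filtered algebras from $(\Wp,\star)$ onto the fiberwise operators.
\end{lem}
\begin{proof}
For $f\in\W_X$, the Leibniz rule gives
\[
f\circ(\hbar\partial_\eta)^\nu=\sum_{\mu\le\nu}\binom{\nu}{\mu}(-\hbar)^{|\mu|}(\hbar\partial_\eta)^{\nu-\mu}\circ(\partial_\eta^\mu f)=(f\star\bar y^\nu)\circledast .
\]
Thus every operator of order $\le N$ comes from an element of degree $\le N$. Composing with $(\hbar\partial_\eta)^\lambda$ on the left and with $g\in\W_X$ on the right shows that the map respects the product $(f\bar y^\lambda)\star(g\bar y^\nu)=\bar y^\lambda(f\star\bar y^\nu)g$. It is injective because $(f\bar y^\nu)\circledast$ has leading term $\hbar^{|\nu|}f\partial_\eta^\nu$.
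\end{proof}

\subsection{The Fedosov connections}

Put $\delta^{1,0}=dz^i\wedge\partial/\partial y^i$, $\delta=\delta^{1,0}+d\bar z^j\wedge\partial/\partial\bar y^j$, and
\[
D':=\nabla^{1,0}-\delta^{1,0}.
\]
These are derivations of $\star$. The curvature is $\nabla^2=k[R_\nabla,-]_\star$ with $R_\nabla=(\nabla^2\eta_j)\,\bar y^j$. The trace $\partial(\nabla^2\eta_j)/\partial\eta_j$ of $\nabla^2$ on $T^*X$ equals $-\Ric$, so
\begin{equation}\label{eq:Ricci}
(\nabla^2\eta_j)\star\bar y^j=R_\nabla+\hbar\Ric .
\end{equation}

Let $\alpha$ be a closed $(1,1)$-form. In \cite{CLL} it is an \emph{admissible} form, meaning a polynomial in $\hbar$, evaluated at $\hbar=1/k$. The Fedosov connection of \cites{CLL-Kap,CLL} with Karabegov form $k(\omega-\alpha)$ is
\begin{gather*}
D_{\alpha,k}=\nabla-\delta+k[I_\alpha,-]_\star=\nabla+k[\gamma_\alpha,-]_\star,\\
\gamma_\alpha=\eta_j\,d\bar z^j-\omega_{i\bar j}\bar y^j\,dz^i+I_\alpha .
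\end{gather*}
Here $I_\alpha$ is a $\Wp$-valued $(0,1)$-form which vanishes at $y=0$ and solves Fedosov's equation \cite{Fedosov}
\[
\nabla I_\alpha-\delta I_\alpha+k\,I_\alpha\star I_\alpha+R_\nabla=\alpha .
\]
We shall use only the $(1,1)$-component of this equation and the normalization:
\begin{equation}\label{eq:I}
D'I_\alpha=\alpha-R_\nabla,\qquad I_\alpha|_{y=0}=0 .
\end{equation}

\begin{lem}\label{lem:unique}
On any open set, at most one $\Wp$-valued $(0,1)$-form satisfies \eqref{eq:I}.
\end{lem}
\begin{proof}
Suppose two solutions differ, and let $B\ne0$ be the component of their difference of lowest degree in $y$. This degree is positive. Since $\nabla$ preserves the degree and $\delta^{1,0}$ lowers it, $dz^i\wedge\partial B/\partial y^i=0$. But $B$ contains no $dz^i$, so all $\partial B/\partial y^i$ vanish, a contradiction.
\end{proof}

We will exhibit local solutions of \eqref{eq:I}, and they glue by Lemma \ref{lem:unique}. So the reader may take \eqref{eq:I} as the definition of $I_\alpha$.

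\begin{defn}
The sheaf $\Q$ of \emph{quantizable functions of level $k$} is the kernel of $D_{\alpha,k}$ on sections of $\Wp$. It is a sheaf of algebras under $\star$, filtered by the degree in $\bar y$.
\end{defn}

\begin{defn}
For a positive integer $k$, the \emph{Bargmann--Fock sheaf} is $\F=\W_X\otimes L^{\otimes k}$, with the connection
\[
\DD=(\nabla+k\gamma_\alpha\circledast)\otimes1+1\otimes\nabla_{L^{\otimes k}} .
\]
The \emph{symbol} $\sigma(s)$ of a section $s$ of $\F$ is its value at $y=0$.
\end{defn}

Lemma \ref{lem:fiber} and the Leibniz rule for $\nabla$ give, for sections $a$ of $\Wp$ and $s$ of $\F$,
\begin{equation}\label{eq:Leibniz}
\DD(a\circledast s)=(D_{\alpha,k}a)\circledast s+a\circledast\DD s .
\end{equation}

\section{Fedosov connections from Taylor expansion of a potential}\label{sec:closed}

We work on a holomorphic chart $U$ with a potential $\rho$, so that $\omega_{i\bar j}=\rho_{i\bar j}$. All series are formal, and no analyticity is assumed.

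\subsection{Taylor series}

Let $w^1,\dots,w^n$ be formal variables. For a smooth function $f$ put
\[
\widehat f=\sum_\mu\frac{w^\mu}{\mu!}\,\partial_z^\mu f ,
\]
and extend this notation to $(0,1)$-forms coefficient by coefficient. On $C^\infty_U[[w]]$ consider the flat connection
\[
G=d-dz^i\wedge\frac{\partial}{\partial w^i},
\]
where $d$ acts on the coefficients of a series in $w$. It is a derivation which commutes with each $\partial/\partial w^i$, and
\begin{equation}\label{eq:G-hat}
G\widehat f=\widehat{\dbar f} .
\end{equation}

\begin{lem}\label{lem:Taylor}
A series $u$ satisfies $Gu=0$ if and only if $u=\widehat f$ with $f$ holomorphic.
\end{lem}
\begin{proof}
The $(1,0)$-part of $Gu=0$ reads $\partial u/\partial w^i=\partial u/\partial z^i$. It implies $\partial_w^\mu u=\partial_z^\mu u$, so $u=\widehat f$ with $f=u|_{w=0}$. Both directions now follow from \eqref{eq:G-hat}.
\end{proof}

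\subsection{The closed formula}

We make the substitution
\begin{equation}\label{eq:subst}
\eta_j=\widehat{\rho_{\bar j}}-\rho_{\bar j} .
\end{equation}
It has the form $y^i=w^i+O(w^2)$. By the formal inverse function theorem, it identifies $\W_X|_U$ with $C^\infty_U[[w]]$, and it preserves the order of vanishing at the origin. In this way $G$ acts on $\W_X|_U$. Define $(0,1)$-forms
\begin{equation}\label{eq:A}
A_j:=\widehat{\dbar\rho_{\bar j}}-\dbar\rho_{\bar j}-\nabla\eta_j
=\bigl(\widehat{\rho_{\bar j\bar l}}-\rho_{\bar j\bar l}-\rho_{i\bar j\bar l}\,y^i\bigr)\,d\bar z^l ,
\end{equation}
where the second expression comes from \eqref{eq:nabla-eta}. It shows that $A_j=O(y^2)$.

\begin{lem}\label{lem:G}
On $\W_X|_U$ we have $G=\nabla-\delta^{1,0}+A_j\,\partial/\partial\eta_j$. In particular $G^{1,0}=D'$.
\end{lem}
\begin{proof}
Both sides are derivations which extend $d$ and are continuous in the $y$-adic topology, so it suffices to compare them on the $\eta_j$. By \eqref{eq:G-hat} and the identity $\delta^{1,0}\eta_j=\partial\rho_{\bar j}$,
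\[
G\eta_j=\widehat{\dbar\rho_{\bar j}}-\dbar\rho_{\bar j}-\partial\rho_{\bar j}=A_j+\nabla\eta_j-\delta^{1,0}\eta_j .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:closed}
If $\alpha=-\hbar\Ric$, then $I_\alpha=A_j\star\bar y^j$ on $U$.
\end{thm}
\begin{proof}
Apply $D'$ to the three terms which define $A_j$. The first is killed, because $D'=G^{1,0}$ and \eqref{eq:G-hat} has no $(1,0)$-part. By \eqref{eq:nabla-eta} we have $\delta^{1,0}\nabla\eta_j=\partial\dbar\rho_{\bar j}$, and also $\nabla^{1,0}\nabla\eta_j=\nabla^2\eta_j$ since $\dbar^2=0$. Therefore
\[
D'A_j=-\partial\dbar\rho_{\bar j}-\bigl(\nabla^2\eta_j-\partial\dbar\rho_{\bar j}\bigr)=-\nabla^2\eta_j .
\]
As $D'\bar y^j=0$, equation \eqref{eq:Ricci} gives
\begin{equation}\label{eq:DA}
D'(A_j\star\bar y^j)=-(\nabla^2\eta_j)\star\bar y^j=-\hbar\Ric-R_\nabla .
\end{equation}
Moreover $A_j\star\bar y^j=A_j\bar y^j-\hbar\,\partial A_j/\partial\eta_j$ vanishes at $y=0$, because $A_j=O(y^2)$. So this form solves \eqref{eq:I}, and Lemma \ref{lem:unique} applies.
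\end{proof}

\section{Flat sections as holomorphic differential operators}\label{sec:main}

In this section $L$ is a prequantum line bundle, $k$ is a positive integer, and $\alpha=-\hbar\Ric$. On a chart $U$ choose a holomorphic frame $\e_L$ of $L$, and take the potential $\rho=-\log|\e_L|^2$. The frame $\e=\e_L^{\otimes k}$ satisfies $\nabla_{L^{\otimes k}}\e=-k\,\partial\rho\otimes\e$. Put
\[
\beta=\widehat\rho-\rho,\qquad\epsilon=\exp(-k\beta)\otimes\e .
\]
Since $\beta$ has no constant term, $\epsilon$ is a basis of $\F|_U$ over $\W_X$, and $\sigma(\epsilon)=\e$.

\begin{thm}\label{thm:states}
For every section $u$ of $\W_X|_U$,
\begin{equation}\label{eq:normal}
\DD(u\epsilon)=(Gu)\,\epsilon .
\end{equation}
Consequently $\sigma$ is an isomorphism from the sheaf of flat sections of $\F$ onto the sheaf of holomorphic sections of $L^{\otimes k}$. The flat section with symbol $g\e$ is $\widehat g\,\epsilon$.
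\end{thm}
\begin{proof}
The element $k\omega_{i\bar j}\bar y^j$ acts as $\partial/\partial y^i$. By Theorem \ref{thm:closed} and Lemma \ref{lem:fiber}, $kI_\alpha$ acts as $A_j\,\partial/\partial\eta_j$. So Lemma \ref{lem:G} says that
\[
\nabla+k\gamma_\alpha\circledast=G+k\,\eta_j\,d\bar z^j .
\]
By \eqref{eq:G-hat} and \eqref{eq:subst}, $G\beta=\widehat{\dbar\rho}-d\rho=\eta_j\,d\bar z^j-\partial\rho$. Hence in the frame $\e$ the connection $\DD$ equals
\[
G+k\,(G\beta)=\exp(-k\beta)\circ G\circ\exp(k\beta).
\]
This is \eqref{eq:normal}. The other statements follow from Lemma \ref{lem:Taylor}.
\end{proof}

By \eqref{eq:Leibniz}, quantizable functions preserve the flat sections of $\F$. Through Theorem \ref{thm:states} they therefore act on holomorphic sections of $L^{\otimes k}$:
\[
\varphi(a)\,\sigma(s):=\sigma(a\circledast s)\qquad(a\in\Q,\ \DD s=0).
\]
This is the map $\varphi$ of \cite{CLL}. It is a homomorphism of sheaves of algebras, and its definition involves no choices.

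Recall that a \emph{TDO} is a sheaf of positively filtered algebras with commutative associated graded, together with a Poisson isomorphism from the associated graded onto the sheaf of holomorphic sections of $\Sym TX$. For $\D(L^{\otimes k})$ this isomorphism is the principal symbol. For $a\in\Q$ of degree $\le N$, let $\psi_N(a)$ be the section of $\Sym^NTX$ obtained from the degree $N$ part of $a|_{y=0}$ by raising indices with $k\omega$, that is, by $\bar y^j\mapsto\hbar\,\omega^{\bar ji}\partial/\partial z^i$.

\begin{thm}\label{thm:main}
For every $N\ge0$, the map $\varphi$ is a bijection from the quantizable functions of degree $\le N$ onto the holomorphic differential operators on $L^{\otimes k}$ of order $\le N$, and it carries $\psi_N$ to the principal symbol. Hence $(\Q,\psi)$ is a TDO, and $\varphi:\Q\to\D(L^{\otimes k})$ is an isomorphism of TDOs.
\end{thm}
\begin{proof}
The assertion is local, so we work on $U$. For a section $a$ of $\Wp$, define $P_a$ by $a\circledast(u\epsilon)=(P_au)\epsilon$. Thus $P_a$ is the conjugate of $a\circledast$ by $\exp(k\beta)$. Conjugation by an invertible series preserves order and leading terms. So by Lemma \ref{lem:fiber}, $a\mapsto P_a$ is a bijection from the sections of degree $\le N$ onto the operators
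\[
P_a=\sum_{|\mu|\le N}u_\mu\,\partial_w^\mu,\qquad u_\mu\in C^\infty_U[[w]] .
\]
By \eqref{eq:Leibniz} and \eqref{eq:normal}, the $1$-form $D_{\alpha,k}a$ corresponds to
\[
[G,P_a]=\sum_{|\mu|\le N}(Gu_\mu)\,\partial_w^\mu .
\]
By Lemma \ref{lem:Taylor}, $a$ is therefore quantizable if and only if $u_\mu=\widehat{f_\mu}$ for holomorphic functions $f_\mu$. In that case, for holomorphic $g$,
\[
\varphi(a)(g\e)=\bigl(P_a\,\widehat g\,\bigr)\big|_{w=0}\,\e=\Bigl(\sum_{|\mu|\le N}f_\mu\,\partial_z^\mu g\Bigr)\e .
\]
Each family $(f_\mu)_{|\mu|\le N}$ of holomorphic functions arises from exactly one $a$. This proves bijectivity.

The order $N$ part of $P_a$ is obtained from the degree $N$ part of $a$ by $\bar y^j\mapsto\hbar\,\omega^{\bar ji}\partial/\partial y^i$. At the origin of the fiber we have $\partial/\partial y^i=\partial/\partial w^i$ and $u_\mu=f_\mu$. So the principal symbol of $\varphi(a)$ is $\psi_N(a)$.
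\end{proof}

This completes the proof of Theorem \ref{thm:intro-main}.

\begin{rmk}
We did not use the flatness of $\DD$ or of $D_{\alpha,k}$. Both follow from $G^2=0$, since these connections have been identified with $G$ and $[G,-]$.
\end{rmk}

\begin{eg}
The proof also gives $\varphi^{-1}$ explicitly. Multiplication by a holomorphic function $f$ corresponds to $\widehat f$. The operator $\hbar\,\partial/\partial z^i$ corresponds to the element which acts as
\[
\exp(-k\beta)\circ\hbar\frac{\partial}{\partial w^i}\circ\exp(k\beta)=\widehat{\rho_i}+\hbar\,\widehat{\omega_{i\bar j}}\,\frac{\partial}{\partial\eta_j},
\]
namely to $\widehat{\rho_i}+\widehat{\omega_{i\bar j}}\star\bar y^j$. Its value at $y=\bar y=0$ is $\partial_{z^i}\bigl(\rho-\hbar\log\det(\omega_{p\bar q})\bigr)$, a derivative of a potential of $\omega-\alpha$. These derivatives are the functions which serve as local generators in \cite{CLL}.
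\end{eg}

\section{Twisted differential operators from other Karabegov forms}\label{sec:TDO}

Finally we drop the line bundle $L$. Let $\alpha$ be any closed $(1,1)$-form, let $k\in\C\setminus\{0\}$, and put
\[
\Omega=k(\omega-\alpha)-\Ric .
\]

\begin{thm}\label{thm:TDO}
\begin{enumerate}
\item Let $E$ be a holomorphic line bundle with a connection $\nabla_E$ of curvature $\Omega$ such that $\nabla_E^{0,1}=\dbar$. Then Theorem \ref{thm:main} holds with $E$ in place of $L^{\otimes k}$.
\item The sheaf $\Q$ is always a TDO. If $\Omega=\partial\dbar\phi_p$ on the members $U_p$ of an open cover, then $\Q$ is glued from the sheaves $\D_{U_p}$ by the maps $\D_{U_p}\to\D_{U_q}$ over $U_p\cap U_q$ which fix functions and send a vector field $\xi$ to $\xi+\xi(\phi_p-\phi_q)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) In a holomorphic frame $\e$ of $E$, the connection form is a $\partial$-closed $(1,0)$-form. So locally $\nabla_E\e=-\partial\phi\otimes\e$ for a smooth complex function $\phi$, and $\partial\dbar\phi=\Omega$. Choose any potential $\rho$ of $\omega$. We claim that
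\[
I_\alpha=A_j\star\bar y^j+\hbar\bigl(\widehat{\dbar\phi}-\dbar\phi\bigr)-\eta_j\,d\bar z^j .
\]
The right side vanishes at $y=0$, and by \eqref{eq:DA} its image under $D'$ is
\[
-\hbar\Ric-R_\nabla-\hbar\Omega+\omega=\alpha-R_\nabla .
\]
The claim follows from Lemma \ref{lem:unique}. By Lemma \ref{lem:G}, the connection $\DD$ on $\W_X\otimes E$ is given in the frame $\e$ by
\[
G+\widehat{\dbar\phi}-d\phi=\exp(\phi-\widehat\phi\,)\circ G\circ\exp(\widehat\phi-\phi).
\]
Thus \eqref{eq:normal} holds with $\epsilon=\exp(\phi-\widehat\phi\,)\otimes\e$, and the rest of the proof of Theorem \ref{thm:main} is unchanged.

(2) Such covers exist by the local $\partial\dbar$-lemma. Apply (1) on $U_p$ to the trivial bundle with the connection $d-\partial\phi_p$. This shows that $(\Q,\psi)$ is a TDO. Passing from $\phi_p$ to $\phi_q$ conjugates $P_a$ by $\exp(\chi-\widehat\chi)$, where $\chi=\phi_p-\phi_q$. This conjugation fixes operators of order zero and sends $\partial/\partial w^i$ to $\partial/\partial w^i+\widehat{\partial\chi/\partial z^i}$, which gives the stated gluing.
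\end{proof}

\begin{rmk}
The cocycle $\partial(\phi_p-\phi_q)$ represents $[\Omega]$, in the normalization in which $\D(E)$ has the class of the curvature of $E$. One may instead lift $\xi=\xi^i\partial_{z^i}$ in each chart to the operator $\partial_{z^i}\circ\xi^i$. Since $\partial_{z^i}\xi^i+\xi\bigl(\log\det(\omega_{l\bar m})\bigr)$ does not depend on the chart, this replaces $\phi_p$ by $\phi_p-\log\det(\omega_{l\bar m})$ in the cocycle. The class then becomes $[\Omega+\Ric]=k[\omega-\alpha]$. Up to the factor $k$, this is the class stated in \cite{CLL}*{Theorem 1.1}.
\end{rmk}

\begin{bibdiv}
\begin{biblist}

\bib{Bochner}{article}{
  author={Bochner, S.},
  title={Curvature in Hermitian metric},
  journal={Bull. Amer. Math. Soc.},
  volume={53},
  date={1947},
  pages={179--195},
}

\bib{BMS}{article}{
  author={Bordemann, M.},
  author={Meinrenken, E.},
  author={Schlichenmaier, M.},
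  title={Toeplitz quantization of K\"ahler manifolds and $\mathrm{gl}(N)$, $N\to\infty$ limits},
  journal={Comm. Math. Phys.},
  volume={165},
  date={1994},
  pages={281--296},
}

\bib{Calabi}{article}{
  author={Calabi, E.},
  title={Isometric imbedding of complex manifolds},
  journal={Ann. of Math. (2)},
  volume={58},
  date={1953},
  pages={1--23},
}

\bib{CLL-BF}{article}{
  author={Chan, K.},
  author={Leung, N. C.},
  author={Li, Q.},
  title={Bargmann-Fock sheaves on K\"ahler manifolds},
  journal={Comm. Math. Phys.},
  volume={388},
  date={2021},
  pages={1297--1322},
}

\bib{CLL-Kap}{article}{
  author={Chan, K.},
  author={Leung, N. C.},
  author={Li, Q.},
  title={Kapranov's $L_\infty$ structures, Fedosov's star products, and one-loop exact BV quantizations on K\"ahler manifolds},
  journal={Commun. Number Theory Phys.},
  volume={16},
  date={2022},
  pages={299--351},
}

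\bib{CLL}{article}{
  author={Chan, K.},
  author={Leung, N. C.},
  author={Li, Q.},
  title={Quantizable functions on K\"ahler manifolds and non-formal quantization},
  journal={Adv. Math.},
  volume={433},
  date={2023},
  note={arXiv:2210.02008},
}

\bib{EW}{article}{
  author={Emmrich, C.},
  author={Weinstein, A.},
  title={The differential geometry of Fedosov's quantization},
  note={arXiv:hep-th/9311094},
}

\bib{Fedosov}{article}{
  author={Fedosov, B. V.},
  title={A simple geometrical construction of deformation quantization},
  journal={J. Differential Geom.},
  volume={40},
  date={1994},
  pages={213--238},
}

\bib{Kapranov}{article}{
  author={Kapranov, M.},
  title={Rozansky-Witten invariants via Atiyah classes},
  journal={Compositio Math.},
  volume={115},
  date={1999},
  pages={71--113},
}

\bib{Karabegov}{article}{
  author={Karabegov, A. V.},
  title={Deformation quantizations with separation of variables on a K\"ahler manifold},
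  journal={Comm. Math. Phys.},
  volume={180},
  date={1996},
  pages={745--755},
}

\bib{WY}{article}{
  author={Wang, D.},
  author={Yau, Y.},
  title={Quantization in polarization via transverse Poincar\'e--Birkhoff--Witt theorem},
  note={arXiv:2512.15060},
}

\bib{Yau}{article}{
  author={Yau, Y.},
  title={Categorical quantization on K\"ahler manifolds},
  note={arXiv:2408.17201},
}

\end{biblist}
\end{bibdiv}

\end{document}
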